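\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\kk}{{\bf k}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ad}{\on{ad}}
\newcommand{\tr}{\on{tr}}
\newcommand{\KZ}{{\mathrm{KZ}}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\lbr}{[\![}
\newcommand{\rbr}{]\!]}

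\begin{document}

\title[Optimally convergent solutions of the Kashiwara--Vergne equations]
{Rational associators, a Riemann--Hilbert problem and optimally convergent
solutions of the Kashiwara--Vergne equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alekseev, Enriquez and Torossian attached a solution of the formal
Kashiwara--Vergne (KV) equations to each Drinfeld associator. From the KZ
associator they obtained a solution over $\RR$ which converges near the origin.
We show that there is a rational associator whose solution converges for all
matrices $x,y$ with $\|x\|+\|y\|<\pi$, and that no solution admits a larger
constant. This solution of the original KV conjecture extends holomorphically
to an explicit unbounded invariant domain, which contains all pairs of
Hermitian matrices. The KZ solution has the same analytic properties.
\end{abstract}

\maketitle

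\section*{Introduction}

Kashiwara and Vergne (\cite{KV}) asked for two Lie series $A(x,y)$, $B(x,y)$
which decompose the Campbell--Baker--Hausdorff (CBH) series, satisfy a trace
identity, and converge near the origin of any finite dimensional Lie algebra.
Alekseev and Meinrenken (\cite{AM}) found such series with real coefficients,
and left open whether theirs can be made rational. Alekseev and Torossian
(\cite{AT}) solved the equations over $\QQ$, but only formally; denominators of
such solutions were estimated in \cite{APS}.

Alekseev, Enriquez and Torossian (\cite{AET}) then gave an explicit map
$\Phi\mapsto\mu_\Phi$ from associators to formal solutions. Applying it to the
Knizhnik--Zamolodchikov (KZ) associator, they obtained a solution over $\RR$ of
the original conjecture. Its coefficients are expressed by multiple zeta values
and powers of $\pi$, and it converges in an unspecified neighborhood of the
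origin.

Recent work has concentrated on formal series. The source of the map
$\Phi\mapsto\mu_\Phi$ is described by the Deligne--Drinfeld conjecture, now
proved (\cite{OAI}, see also \cite{W}). Its target is described by a weak form
of the double shuffle relations (\cite{KM}). The Alekseev--Torossian conjecture,
which says that the map is onto up to an inner automorphism, has been verified
through weight $29$ (\cite{NW}). We do not settle that conjecture. As far as we
know, the literature contains neither a solution for all Lie algebras which is
both rational and convergent, nor a sharp domain of convergence for any
general solution.

This paper strengthens the theorem of \cite{AET} in these two respects at once:
$\RR$ is replaced by $\QQ$, and the neighborhood by an optimal one. Our main
result (Theorems \ref{thm:rat} and \ref{thm:conv}) is the existence of an even
rational associator whose solution $(A,B)$ of the original KV conjecture
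converges for all square matrices such that
\begin{equation}\label{ball}
\|x\|+\|y\|<\pi ,
\end{equation}
where $\|\cdot\|$ is the operator norm. Whenever $\alpha,\beta>0$ and
$\alpha+\beta>\pi$, every solution diverges at some pair with
$\|x\|\leq\alpha$, $\|y\|\leq\beta$ (Proposition \ref{prop:opt}).
Condition (\ref{ball}) is the sharp condition of Moan--Niesen and Casas
(\cite{MN,C}) for the convergence of the CBH series itself.

We prove more than convergence: $A$ and $B$ extend holomorphically to the set
$\cD_N$ of pairs of $N\times N$ matrices, with spectra in the strip
$|\on{Im}\lambda|<\pi$, for which there is a matrix $S$ such that
\begin{equation}\label{pos}
S,\quad e^xS,\quad e^{-y}S\quad\text{have positive definite Hermitian parts.}
\end{equation}
In particular, the KV equations hold at all pairs of Hermitian matrices.

The strategy is as follows. For the KZ associator, $\mu_\Phi$ is the monodromy
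map of a Fuchsian system with three singular points. This is implicit in
\cite{Dr,AET}, and the same monodromy is used in \cite{AN}. The series $A,B$
involve the inverse of $\mu_\Phi$, so instead of estimating coefficients we solve
the inverse monodromy problem. Its jump matrices are $e^x$, $1$, $e^{-y}$. Under
(\ref{pos}) it is solvable by a positivity argument going back to Gohberg and
Krein (\cite{GK}, see also \cite{Z}). The angle estimate of \cite{MN} shows that
(\ref{ball}) implies (\ref{pos}).

To descend to $\QQ$, we use that the pairs $(A,B)$ coming from associators form an
affine space defined over $\QQ$, an observation due in essence to Drinfeld
(\cite{Dr}, Section 5). We show that the directions which are holomorphic on
all the $\cD_N$ have every possible leading term. This allows us to correct the
coefficients one degree at a time without shrinking the domain.

\tableofcontents

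\section{Preliminary results}\label{sec:prelim}

We fix notation and state the results of \cite{Dr,AT,AET} which we use.

\subsection{Tangential derivations and the KV equations}

Let $\kk$ be a field of characteristic $0$ and $\hat\f_2$ the completed free
Lie algebra over $\kk$ on $x,y$. We write $\lbr a,b\rbr$ for the derivation
$x\mapsto[a,x]$, $y\mapsto[b,y]$. The pair $(a,b)$ is unique if the coefficients
of $x$ in $a$ and of $y$ in $b$ vanish, and we identify a derivation with this
normalized pair. These derivations form a complete graded Lie algebra $T(\kk)$.
Let $\ell$ be the derivation $x\mapsto x$, $y\mapsto y$; then $[\ell,u]=du$ for
$u\in T(\kk)$ of degree $d$.

Set $z=\log(e^xe^y)$ and $\varphi(t)=t/(e^t-1)$. With the numbering of
\cite{AET}, the equations of \cite{KV} are
\begin{gather}
x+y-\log(e^ye^x)=(1-e^{-\ad x})A+(e^{\ad y}-1)B,\tag{KV1}\\
\tr_\G\big((\ad x)\partial_xA+(\ad y)\partial_yB\big)
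=\tfrac12\tr_\G\big(\varphi(\ad x)+\varphi(\ad y)-\varphi(\ad z)-1\big).\tag{KV3}
\end{gather}
Here $\G$ is any finite dimensional Lie algebra and
$\partial_xA,\partial_yB\in\on{End}(\G)$ are partial differentials. Condition
(KV2) is the convergence of $A,B$ near $0\in\G^2$. A solution is
\emph{symmetric} if $A(x,y)=B(-y,-x)$.

For $E=\ell+\lbr A,B\rbr$ one has
$$
e^{-x}E(e^xe^y)e^{-y}=x+y-(1-e^{-\ad x})A-(e^{\ad y}-1)B .
$$
Since $e^{-x}ze^x=\log(e^ye^x)$, equation (KV1) is equivalent to $E(e^z)=ze^z$,
that is, to $E(z)=z$.

\subsection{The solutions attached to associators}

Let $M_1(\kk)\subset\exp(\hat\f_2)$ be the set of Drinfeld associators with
coupling constant $1$. They have no linear term. The set $M_1(\kk)$ is nonempty,
and is a right torsor under the graded prounipotent group $\on{GRT}_1(\kk)$
(\cite{Dr}). It is stable under $\Phi\mapsto\Phi^-$, where
$\Phi^-(a,b)=\Phi(-a,-b)$; we call $\Phi$ \emph{even} if $\Phi^-=\Phi$.

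Put $\tau=2\pi\ii$. The associator $\Phi_\KZ\in M_1(\CC)$ is $g_1^{-1}g_0$, where
$g_0,g_1$ are the solutions on $(0,1)$ of
$g'=\tau^{-1}(\frac as+\frac b{s-1})g$ asymptotic to $s^{a/\tau}$ at $0$ and to
$(1-s)^{b/\tau}$ at $1$. Its complex conjugate is $\Phi_\KZ^-$.

For $\Phi\in M_1(\kk)$, set
\begin{equation}\label{UV}
U_\Phi=e^{(x+y)/4}\Phi(x,-x-y),\qquad V_\Phi=e^{-(x+y)/4}\Phi(y,-x-y),
\end{equation}
and let $\nu_\Phi$ be the automorphism $x\mapsto U_\Phi xU_\Phi^{-1}$,
$y\mapsto V_\Phi yV_\Phi^{-1}$. This is the automorphism $\mu_\Phi$ of \cite{AET}
followed by conjugation by $e^{(x+y)/4}$. Define
$$
w_\Phi=\lbr A_\Phi,B_\Phi\rbr=\nu_\Phi^{-1}\ell\,\nu_\Phi-\ell\in T(\kk).
$$
Applying $\ell$ to $U_\Phi xU_\Phi^{-1}$ and to $V_\Phi yV_\Phi^{-1}$ gives
\begin{equation}\label{AB}
A_\Phi=\nu_\Phi^{-1}\big(\ell(U_\Phi)U_\Phi^{-1}\big)-\tfrac14x,\qquad
B_\Phi=\nu_\Phi^{-1}\big(\ell(V_\Phi)V_\Phi^{-1}\big)+\tfrac14y .
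\end{equation}

\begin{theorem}[\cite{AET}, Section 2 and Subsection 6.3; \cite{AT}]
\label{thm:AET}\ 

1) The pair $(A_\Phi,B_\Phi)$ satisfies {\rm(KV1)}. If $\Phi$ is even, it also
satisfies {\rm(KV3)}, as an identity of formal series, for every $\G$.

2) For $g\in\on{GRT}_1(\kk)$, one has $\mu_{\Phi*g}=a_g\circ\mu_\Phi$, where
$a_g$ fixes $x+y$. The map $g\mapsto a_g^{-1}$ is a morphism of prounipotent
groups. Its tangent map is, up to sign, the graded injection
$\psi\mapsto\lbr\psi(x,-x-y),\psi(y,-x-y)\rbr$.
\end{theorem}

As $a_g$ fixes $x+y$, we also have $\nu_{\Phi*g}=a_g\circ\nu_\Phi$.

\subsection{Holomorphic series}

Let $\gl_N=\gl_N(\CC)$ and $\Sigma=\{\lambda\in\CC:|\on{Im}\lambda|<\pi\}$. The
exponential is a biholomorphism from the matrices with spectrum in $\Sigma$
to the matrices with no eigenvalue in $(-\infty,0]$. Its inverse is denoted
$\log$, and all complex powers are principal. We consider the open subsets of
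$\gl_N^2$
\begin{align*}
\cD_N&=\{(x,y):\ x,y\text{ have spectrum in }\Sigma,
\text{ and (\ref{pos}) holds for some }S\in\gl_N\},\\
\cU_N&=\{(p,q):\ p,\ q,\ p+q\text{ have spectrum in }\Sigma\}.
\end{align*}

\begin{definition}
A series $f\in\CC\langle\langle x,y\rangle\rangle$ is \emph{$\cD$-holomorphic}
if, for every $N$, its specialization to $\gl_N$ is the Taylor series at $0$ of
a holomorphic map $\cD_N\to\gl_N$. An element $\lbr a,b\rbr$ of $T(\CC)$ is
$\cD$-holomorphic if $a$ and $b$ are. We define \emph{$\cU$-holomorphic} series
in the same way.
\end{definition}

\section{The main results}\label{sec:main}

\subsection{The KZ solution}

We abbreviate $\nu_{\Phi_\KZ}$, $w_{\Phi_\KZ}$ to $\nu_\KZ$, $w_\KZ$. Real
parts of series are taken coefficientwise.

\begin{theorem}\label{thm:KZ}
1) The series $\nu_\KZ^{-1}(x)$, $\nu_\KZ^{-1}(y)$ and the derivation $w_\KZ$
are $\cD$-holomorphic. So is $\nu_\KZ^{-1}u\,\nu_\KZ$ for every homogeneous
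$u\in T(\CC)$.

2) The real part of $w_\KZ$ is $\cD$-holomorphic, and equals $w_\Phi$ for an
even associator $\Phi\in M_1(\RR)$.
\end{theorem}

The real solutions in Theorem 2.8 of \cite{AET} differ from $\on{Re}w_\KZ$ by
multiples of $\lbr z-x,z-y\rbr$. By Lemma \ref{lem:dom} below, they are
$\cD$-holomorphic too.

\subsection{Rational solutions}

\begin{theorem}\label{thm:rat}
There is an even associator $\Phi\in M_1(\QQ)$ such that $w_\Phi$ is
$\cD$-holomorphic. More precisely, let $\Phi_0\in M_1(\QQ)$ and $d\geq1$. There is
$\Phi\in M_1(\QQ)$, equal to $\Phi_0$ in degrees $\leq d$, such that $w_\Phi$ is
$\cD$-holomorphic. If $\Phi_0$ is even, $\Phi$ can be chosen even.

Each such $\Phi$ converges near the origin of $\gl_N^2$, for every $N$.
\end{theorem}

\subsection{Convergence and optimality}

A series is said to converge if the sum of its homogeneous components does.
The Lie algebras below are real or complex.

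\begin{theorem}\label{thm:conv}
Let $\Phi\in M_1(\RR)$ be even, with $w_\Phi=\lbr A,B\rbr$ $\cD$-holomorphic;
by Theorem \ref{thm:rat}, we may take $\Phi,A,B$ with rational coefficients.
Then $(A,B)$ is a symmetric solution of the KV conjecture, with the following
properties.

1) For every Lie subalgebra $\G\subset\gl_N$, the series $A,B$ converge absolutely
and locally uniformly on $\{(x,y)\in\G^2:\|x\|+\|y\|<\pi\}$.

2) Their sums extend to analytic $\G$-valued maps, satisfying {\rm(KV1)} and
{\rm(KV3)}, on the connected component of $0$ in $\cD_N\cap\G^2$. This component
contains all pairs of Hermitian elements of $\G$.

3) For every finite dimensional Lie algebra $\G$ with a Euclidean or Hermitian
norm, $A,B$ converge absolutely and locally uniformly on
$\{\|\ad x\|+\|\ad y\|<\pi\}$.
\end{theorem}

\begin{proposition}\label{prop:opt}
Let $(A,B)$ be any pair of complex Lie series satisfying {\rm(KV1)}, and let
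$\alpha,\beta>0$ with $\alpha+\beta>\pi$. There are $x,y\in\mathfrak{sl}_2(\RR)$
with $\|x\|\leq\alpha$ and $\|y\|\leq\beta$ at which $A$ or $B$ diverges.
\end{proposition}

The constant $\pi$ persists in any number of variables. Set
$z_k=\log(e^{x_1}\cdots e^{x_k})$.

\begin{corollary}\label{cor:n}
For every $n\geq2$ there are Lie series $A_1,\dots,A_n$ in $x_1,\dots,x_n$, with
rational coefficients, which converge for all matrices with $\sum_i\|x_i\|<\pi$
and have the following properties. The derivation $x_i\mapsto x_i+[A_i,x_i]$
sends $z_n$ to $z_n$, and for every $\G$
$$
\sum_i\tr_\G\big((\ad x_i)\partial_{x_i}A_i\big)
=\tfrac12\tr_\G\Big(\sum_i\varphi(\ad x_i)-\varphi(\ad z_n)-(n-1)\Big).
$$
\end{corollary}

\subsection{Organization of the proofs}

Section \ref{sec:dom} studies the domain $\cD_N$. In Section \ref{sec:RH} we
invert the monodromy map on it and prove Theorem \ref{thm:KZ}, 1). Section
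\ref{sec:rat} proves Theorem \ref{thm:KZ}, 2) and Theorem \ref{thm:rat}. The
remaining statements are proved in Section \ref{sec:conv}.

\section{The domain $\cD_N$}\label{sec:dom}

Call a matrix \emph{accretive} if its Hermitian part is positive definite.
Accretive matrices are invertible and form an open convex cone.

\begin{lemma}\label{lem:dom}
1) $\cD_N$ is connected and contains all pairs of Hermitian matrices. It is
stable under simultaneous conjugation, under entrywise complex conjugation, and
under $(x,y)\mapsto(-y,-x)$.

2) The map $z=\log(e^xe^y)$ is defined and holomorphic on $\cD_N$, and
$\tr z=\tr x+\tr y$.
\end{lemma}

{\em Proof.} Let $\mathcal P$ be the set of pairs $(X,X')$ such that $S$, $XS$,
$X'S$ are accretive for some $S$. If $P,Q$ are two of the matrices $1,X,X'$ and
$c\geq0$, then $(P+cQ)S$ is accretive, so $P+cQ$ is invertible. Thus $PQ^{-1}$
has no eigenvalue in $(-\infty,0]$.

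It follows that $(x,y)\mapsto(e^x,e^{-y})$ is a biholomorphism
$\cD_N\to\mathcal P$, and that $z$ is defined and holomorphic on $\cD_N$. The set
$\mathcal P$ is star-shaped about $(1,1)$, since the same $S$ serves along the
whole segment. Hence $\cD_N$ is connected. The function $\tr(z-x-y)$ is
continuous, takes values in $\tau\mathbb Z$ and vanishes at $0$, so it is zero.

For Hermitian $x,y$, take $S=1$. For the three symmetries, replace $S$ by
$gSg^*$ (for conjugation by $g$), by $\bar S$, and by $S$, respectively.
\hfill\qed\medskip

\begin{lemma}\label{lem:path}
Let $X=e^{x_1}\cdots e^{x_k}$ and $Y=e^{y_1}\cdots e^{y_l}$, where
$L=\sum\|x_i\|+\sum\|y_j\|<\pi$. Then $\log X$, $\log Y$ are defined and
$(\log X,\log Y)\in\cD_N$. In particular, $\cD_N$ contains the set
{\rm(\ref{ball})}.
\end{lemma}

{\em Proof.} Join $1$ to $X$ by multiplying on the left successively by
$e^{sx_k},\dots,e^{sx_1}$, with $0\leq s\leq1$. Join $1$ to $Y^{-1}$ in the same
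way, using $e^{-sy_1},\dots,e^{-sy_l}$. After reparametrization, we obtain a
piecewise smooth path $\gamma:[0,L]\to\on{GL}_N(\CC)$ through $X$, $1$, $Y^{-1}$
with $\|\gamma'\gamma^{-1}\|\leq1$.

Put $S=\gamma(L/2)^{-1}$. For a vector $v\neq0$, let $v(s)=\gamma(s)Sv$. Then
$v(L/2)=v$ and $|v'(s)|\leq|v(s)|$. So $v(s)/|v(s)|$ moves on the unit sphere of
$\CC^N=\RR^{2N}$ with speed at most $1$. The angle between $v(s)$ and $v$ is
therefore at most $|s-L/2|<\pi/2$, which gives
$\on{Re}\langle\gamma(s)Sv,v\rangle>0$.

Thus $\gamma(s)S$ is accretive for all $s$, and $(X,Y^{-1})\in\mathcal P$. Finally,
$\log e^x=x$ when $\|x\|<\pi$.
\hfill\qed

\section{Inversion of the monodromy map (proof of Theorem \ref{thm:KZ}, 1))}
\label{sec:RH}

\subsection{A vector bundle on $\PP^1$}

Call $(x,y)\in\gl_N^2$ \emph{admissible} if $x,y$ have spectrum in $\Sigma$ and
$z=\log(e^xe^y)$ is defined. For such a pair we write down the canonical
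extension (\cite{De}) of the local system with monodromies $e^x,e^y$. Cover
$\PP^1$ by
$$
W_0=\CC\setminus[1,\infty),\qquad W_1=\CC\setminus(-\infty,0],\qquad
W_\infty=\PP^1\setminus[0,1].
$$
Define matrix functions on $\CC\setminus\RR$ by
$$
R_0=t^{x/\tau},\qquad R_1=(1-t)^{y/\tau},\qquad
R_\infty=\begin{cases}t^{z/\tau}e^{z/4}&\text{if }\on{Im}t<0,\\
t^{z/\tau}e^{z/4}e^{-y}&\text{if }\on{Im}t>0.\end{cases}
$$
Let subscripts $+$ and $-$ denote boundary values from above and from below.
Let $J(t)$ be equal to $e^x$ on $(-\infty,0)$, to $1$ on $(0,1)$, and to $e^{-y}$
on $(1,\infty)$.

For each $j\in\{0,1,\infty\}$ we have $(R_j)_+=(R_j)_-J$ on
$W_j\cap\RR\setminus\{0,1\}$. For $j=\infty$ and $t<0$, this is the identity
$e^ze^{-y}=e^x$. Hence $R_jR_k^{-1}$ extends to an invertible holomorphic
function on $W_j\cap W_k$. These transition functions define a holomorphic vector
bundle $\cE(x,y)$ of rank $N$ on $\PP^1$.

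A global section of $\cE(x,y)$ is a row vector $f$ on $\CC\setminus\RR$ such that
each $fR_j^{-1}$ extends holomorphically to $W_j$. It satisfies $f_+=f_-J$. A
\emph{normalized frame} is a matrix function $F$ on $\CC\setminus\RR$ such that
each $K_j=FR_j^{-1}$ extends to an invertible holomorphic function on $W_j$, with
$K_\infty(\infty)=1$. One exists if and only if $\cE(x,y)$ is trivial. It is then
unique: if $F,\tilde F$ are two of them, $\tilde FF^{-1}$ is holomorphic on
$\PP^1$ and equals $1$ at $\infty$.

\begin{proposition}\label{prop:triv}
If $(x,y)\in\cD_N$, then $\cE(x,y)$ is trivial.
\end{proposition}

{\em Proof.} The pair is admissible by Lemma \ref{lem:dom}. Let
$\delta=\det R_0\det R_1$. Each $\delta/\det R_j$ is holomorphic and nowhere zero
on $W_j\cap\CC$. As $\tr z=\tr x+\tr y$, the function $\delta/\det R_\infty$ and its
inverse are bounded near $\infty$. So $\delta$ trivializes $\det\cE(x,y)$.

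By the Birkhoff--Grothendieck theorem (\cite{Gr}),
$\cE(x,y)\simeq\bigoplus\mathcal O(k_i)$ with $\sum k_i=0$. If some $k_i$ is
nonzero, then one of them is positive, and there is a nonzero section vanishing
at $\infty$. It therefore suffices to show that a section $f$ which vanishes at
$\infty$ is zero.

The eigenvalues of $x/\tau$, $y/\tau$, $z/\tau$ have real parts in
$(-\frac12,\frac12)$. So for some $\epsilon>0$, the norm $|f(t)|$ is
$O(|t|^{-1/2+\epsilon})$ near $0$, $O(|t-1|^{-1/2+\epsilon})$ near $1$, and
$O(|t|^{-1/2-\epsilon})$ near $\infty$. Let $S$ be as in (\ref{pos}), and put
$$
h(t)=f(t)\,S\,f(\bar t)^*\qquad(\on{Im}t>0).
$$
This scalar function is holomorphic and extends continuously to
$\RR\setminus\{0,1\}$. It is $O(|t|^{-1+2\epsilon})$ near $0$,
$O(|t-1|^{-1+2\epsilon})$ near $1$, and $O(|t|^{-1-2\epsilon})$ near $\infty$.
Apply Cauchy's theorem to a large half-disc with two small half-discs around
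$0,1$ removed. The integrals over the three arcs tend to zero, and we get
$$
0=\int_\RR f_+\,S\,f_-^*\,dt=\int_\RR f_-\,(JS)\,f_-^*\,dt .
$$
By (\ref{pos}), $J(t)S$ is accretive for every $t\in\RR\setminus\{0,1\}$. Taking
real parts gives $f_-=0$. As $f$ is holomorphic across $(0,1)$, we conclude that
$f=0$.
\hfill\qed

\subsection{The monodromy map}

For $(p,q)\in\cU_N$, consider the system
\begin{equation}\label{fuchs}
G'=\frac1\tau\Big(\frac pt+\frac q{t-1}\Big)G .
\end{equation}
In the lower half-plane it has unique solutions
$$
G_0=H_0(t)(-t)^{p/\tau},\qquad G_1=H_1(t)(t-1)^{q/\tau},\qquad
G_\infty=H_\infty(t)\,t^{(p+q)/\tau},
$$
where $H_j$ is holomorphic near $j$ and $H_j(j)=1$. For instance, the coefficients
of $H_0=\sum h_kt^k$ are determined by
$$
(k-\tau^{-1}\ad p)h_k=-\tau^{-1}q\,(h_0+\dots+h_{k-1})\qquad(k\geq1).
$$
The eigenvalues of $\tau^{-1}\ad p$ have real parts in $(-1,1)$. So the operator on
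the left is invertible, with inverse $O(1/k)$ locally uniformly in $p$. It
follows that $H_0$, and likewise $H_1$ and $H_\infty$, depend holomorphically on
$(p,q)\in\cU_N$.

Set $F=G_\infty e^{(p+q)/4}$. Define invertible matrices $U,V$, holomorphic in
$(p,q)\in\cU_N$, by
$$
F=G_0U^{-1}=G_1V^{-1}.
$$
The monodromy map is
$$
m:\cU_N\to\gl_N^2,\qquad m(p,q)=(UpU^{-1},VqV^{-1}).
$$

\begin{lemma}\label{lem:taylor}
The Taylor series of $U,V$ at $0$ are the specializations of
$U_{\Phi_\KZ},V_{\Phi_\KZ}$. Hence that of $m$ is the specialization of
$(\nu_\KZ(x),\nu_\KZ(y))$.
\end{lemma}

{\em Proof.} The above recursions also define the formal solutions of
(\ref{fuchs}) with values in $\CC\langle\langle p,q\rangle\rangle$. So the Taylor
series of the $G_j$ in $(p,q)$ are specializations of those formal solutions, and
we may compute formally.

The variable $s=(t-1)/t$ maps $(1,\infty)$ to $(0,1)$. It turns (\ref{fuchs})
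into the equation defining $\Phi_\KZ(q,-p-q)$, and $G_1,G_\infty$ into $g_0,g_1$.
Thus $G_\infty^{-1}G_1=\Phi_\KZ(q,-p-q)$.

In the lower half-plane $\log(-t)=\log t+\pi\ii$, so
$H_\infty(t)(-t)^{(p+q)/\tau}=G_\infty e^{(p+q)/2}$. Using $s=t/(t-1)$ on
$(-\infty,0)$, we get in the same way
$e^{-(p+q)/2}G_\infty^{-1}G_0=\Phi_\KZ(p,-p-q)$.

Since $U=e^{-(p+q)/4}G_\infty^{-1}G_0$ and $V=e^{-(p+q)/4}G_\infty^{-1}G_1$, this
gives (\ref{UV}).
\hfill\qed

\begin{proposition}\label{prop:inv}
The map $m$ is a biholomorphism from $\cU_N$ onto an open set containing $\cD_N$.
\end{proposition}

{\em Proof.} Let $(x,y)=m(p,q)$, and continue $F$ through $(0,1)$ to the upper
half-plane. We claim that $(x,y)$ is admissible and that $F$ is its normalized
frame.

The matrices $x,y$ are conjugate to $p,q$, so have spectrum in $\Sigma$. Near $0$
and $1$ we have, respectively,
$$
F=H_0U^{-1}e^{x/2}\,t^{x/\tau},\qquad F=H_1V^{-1}e^{-y/2}\,(1-t)^{y/\tau}.
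$$
The matrix $F_-^{-1}F_+$ is locally constant on $\RR\setminus\{0,1\}$, because
$F_+$ and $F_-$ both solve (\ref{fuchs}). By these formulas it equals $J$. The
jump along $(1,\infty)$ then shows that
$$
F=H_\infty(t)\,t^{(p+q)/\tau}e^{(p+q)/4}e^{-y}
$$
near $\infty$ in the upper half-plane. The jump along $(-\infty,0)$ now reads
$e^{p+q}e^{-y}=e^x$. So $z$ is defined and equals $p+q$, and
$F=H_\infty R_\infty$ near $\infty$. This proves the claim.

The normalized frame is unique, and $F'F^{-1}$ determines $(p,q)$. Hence $m$ is
injective. An injective holomorphic map between open subsets of $\CC^{2N^2}$ is a
biholomorphism onto an open set (\cite{Ra}, Chapter I, Section 2).

Now let $(x,y)\in\cD_N$, and let $F$ be the normalized frame given by Proposition
\ref{prop:triv}. On $W_j$ we have
$$
F'F^{-1}=K_j'K_j^{-1}+K_j\,(R_j'R_j^{-1})\,K_j^{-1},
$$
where $\tau R_j'R_j^{-1}$ equals $x/t$, $y/(t-1)$, $z/t$ for $j=0,1,\infty$. So
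$\tau F'F^{-1}$ is rational, has at most simple poles at $0,1$ and no others, and
equals $z/t+O(t^{-2})$ at $\infty$. Therefore $F$ solves (\ref{fuchs}) with
$$
p=K_0(0)xK_0(0)^{-1},\qquad q=K_1(1)yK_1(1)^{-1},\qquad p+q=z .
$$
In particular $(p,q)\in\cU_N$. By uniqueness of $G_\infty$, our frame is the
solution $F$ attached to $(p,q)$ above. If $m(p,q)=(x',y')$, comparison of the
jumps gives $e^{x'}=e^x$ and $e^{y'}=e^y$. All four matrices $x,y,x',y'$ have
spectrum in $\Sigma$, so $(x',y')=(x,y)$.
\hfill\qed

\subsection{End of the proof}

Write $\nu=\nu_\KZ$, and let $U,V$ also denote the series (\ref{UV}) for
$\Phi_\KZ$. The $\cU$-holomorphic series form an algebra which contains $x,y$ and,
by Lemma \ref{lem:taylor}, $U^{\pm1},V^{\pm1}$. This algebra is stable under $\ell$
and under every homogeneous $u\in T(\CC)$, since these derivations act through
polynomial vector fields on $\gl_N^2$.

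If $f$ is $\cU$-holomorphic, then $\nu^{-1}(f)$ is $\cD$-holomorphic. Indeed, by
Lemma \ref{lem:taylor} and Proposition \ref{prop:inv}, it is represented by
$f\circ m^{-1}$. This applies to $f=x,y$, and by (\ref{AB}) it shows that $w_\KZ$
is $\cD$-holomorphic. For homogeneous $u=\lbr a,b\rbr$, we have
$$
\nu^{-1}u\,\nu=\big\lbr\,\nu^{-1}\big(u(U)U^{-1}+UaU^{-1}\big),\
\nu^{-1}\big(u(V)V^{-1}+VbV^{-1}\big)\,\big\rbr ,
$$
which is $\cD$-holomorphic for the same reason. This proves Theorem
\ref{thm:KZ}, 1).

\section{Descent to $\RR$ and to $\QQ$}\label{sec:rat}

\subsection{The affine structure}

\begin{lemma}\label{lem:kappa}
Let $\n\subset T(\kk)$ be a closed graded Lie subalgebra. Then
$a\mapsto a^{-1}\ell a-\ell$ is a bijection $\exp(\n)\to\n$. Moreover,
$a^{-1}\ell a-\ell$ vanishes in degrees $\leq d$ if and only if $\log a$ does.
\end{lemma}

{\em Proof.} For $v=\sum_{k\geq1}v_k\in\n$, we have
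$e^{-v}\ell e^v-\ell=[\ell,v]+\frac12[[\ell,v],v]+\cdots$. The component of degree
$k$ is $kv_k$ plus a Lie polynomial in $v_1,\dots,v_{k-1}$. The lemma follows by
induction on $k$.
\hfill\qed\medskip

Taking $\n=T(\kk)$, we see that $w_\Phi$ determines $\nu_\Phi$. In turn
$\nu_\Phi(x)$ determines $\Phi$, because the centralizer of $x$ in $\hat\f_2$ is
$\kk x$ and $\Phi$ has no linear term. So $\Phi\mapsto w_\Phi$ is injective. Let
$\cA(\kk)$ be its image.

From now on, $\n(\kk)$ is the image of the tangent map in Theorem
\ref{thm:AET}, 2), so that the $a_g$ form the group $\exp\n(\kk)$. Let $(e_i)$ be a
homogeneous topological basis of $\n(\QQ)$; it has finitely many elements in each
degree. For $\Psi\in M_1(\kk)$, we have
\begin{equation}\label{cocycle}
w_{\Psi*g}=w_\Psi+\nu_\Psi^{-1}(a_g^{-1}\ell a_g-\ell)\nu_\Psi .
\end{equation}
By Lemma \ref{lem:kappa}, it follows that
\begin{equation}\label{affine}
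\cA(\kk)=w_\Psi+\nu_\Psi^{-1}\,\n(\kk)\,\nu_\Psi .
\end{equation}

Fix $\Phi_0\in M_1(\QQ)$ and set $v_i=\nu_{\Phi_0}^{-1}e_i\nu_{\Phi_0}$. This
element has rational coefficients, and is $e_i$ plus terms of higher degree. By
(\ref{affine}), for each $\kk$ the elements of $\cA(\kk)$ are exactly the sums
$$
w_{\Phi_0}+\sum_ib_iv_i,\qquad b_i\in\kk .
$$
We call the $b_i$, which are unique, the \emph{coordinates}. Taking real parts acts
coordinatewise, and so maps $\cA(\CC)$ to $\cA(\RR)$.

\subsection{Symmetry (proof of Theorem \ref{thm:KZ}, 2))}\label{sub:sym}

Let $\sigma$ be the involution $x\mapsto-y$, $y\mapsto-x$ of $\hat\f_2$. By
(\ref{UV}), $\sigma(V_\Phi)=U_{\Phi^-}$ and $\sigma(U_\Phi)=V_{\Phi^-}$. So
$\sigma\nu_\Phi\sigma=\nu_{\Phi^-}$. As $\sigma$ commutes with $\ell$, we get
\begin{equation}\label{sym}
w_{\Phi^-}=\sigma w_\Phi\sigma=\lbr B_\Phi(-y,-x),A_\Phi(-y,-x)\rbr .
\end{equation}
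By injectivity, $\Phi$ is even if and only if $(A_\Phi,B_\Phi)$ is symmetric.

Since $\cA(\kk)$ is affine, $\frac12(w_\Phi+w_{\Phi^-})$ belongs to it. It is
symmetric by (\ref{sym}), and so comes from an even associator. If $w_\Phi$ is
$\cD$-holomorphic, so is this average, because $\cD_N$ is stable under
$(x,y)\mapsto(-y,-x)$.

The complex conjugate of $\Phi_\KZ$ is $\Phi_\KZ^-$. So for $\Phi=\Phi_\KZ$ the
average is $\on{Re}w_\KZ$, which lies in $\cA(\RR)$. This proves Theorem
\ref{thm:KZ}, 2).

\subsection{Rational approximation (proof of Theorem \ref{thm:rat})}

The complex conjugate of a $\cD$-holomorphic series $f$ is $\cD$-holomorphic: by
Lemma \ref{lem:dom} it is represented by $\overline{f(\bar x,\bar y)}$. So by
Theorem \ref{thm:KZ}, 1), the elements
$$
r_i=\on{Re}\big(\nu_\KZ^{-1}e_i\,\nu_\KZ\big)
$$
are $\cD$-holomorphic.

By (\ref{affine}) with $\Psi=\Phi_\KZ$, the element $\nu_\KZ^{-1}e_i\nu_\KZ$ lies
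in the direction space of $\cA(\CC)$, so it is a (possibly infinite) combination
of the $v_j$. Its leading term is $e_i$. Therefore
\begin{equation}\label{tri}
r_i=v_i+\sum_{\deg e_j>\deg e_i}c_{ij}v_j,\qquad c_{ij}\in\RR .
\end{equation}

For each $N$, choose an increasing sequence of compact sets $C_{N,k}\subset\cD_N$
whose interiors cover $\cD_N$. For a $\cD$-holomorphic $u=\lbr a,b\rbr$, put
$$
|u|_k=\max_{N\leq k}\ \sup_{C_{N,k}}\,(\|a\|+\|b\|).
$$
Starting from $u_0=\on{Re}w_\KZ$, we construct $\cD$-holomorphic elements
$u_k\in\cA(\RR)$ of the form
$$
u_k=u_{k-1}+\sum_{\deg e_i=k}c_ir_i,\qquad c_i\in\RR .
$$
Let $b_i$ be the coordinates of $u_{k-1}$. By (\ref{tri}), passing to $u_k$ keeps
the coordinates of degree $<k$, and replaces those of degree $k$ by $b_i+c_i$.
If $k\leq d$, we take $c_i=-b_i$. If $k>d$, we choose the $c_i$ such that
$b_i+c_i\in\QQ$ and $|u_k-u_{k-1}|_k\leq2^{-k}$. This is possible because $\QQ$ is
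dense in $\RR$ and only finitely many $r_i$ are involved.

The sequence $(u_k)$ is eventually constant in each degree. Its limit $u$ has
rational coordinates, so $u=w_\Phi$ for some $\Phi\in M_1(\QQ)$. For every $N$, the
maps representing the $u_k$ converge uniformly on compact subsets of $\cD_N$.
Their limit is holomorphic, and by Cauchy's formula its Taylor series is the
specialization of $u$. So $w_\Phi$ is $\cD$-holomorphic.

The coordinates of $w_\Phi$ of degree $\leq d$ vanish. Write $\Phi=\Phi_0*g$. By
(\ref{cocycle}) and Lemma \ref{lem:kappa}, $\log a_g$ vanishes in degrees
$\leq d$. So $g\equiv1$ and $\Phi\equiv\Phi_0$ in these degrees.

Replacing $w_\Phi$ by $\frac12(w_\Phi+w_{\Phi^-})$, as in Subsection
\ref{sub:sym}, gives an even rational associator with a $\cD$-holomorphic
solution. If $\Phi_0$ is even, this replacement changes nothing in degrees
$\leq d$.

It remains to prove that $\Phi$ converges. On $\gl_N^2$, the derivation
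$\ell+w_\Phi$ defines a vector field $E$, holomorphic near $0$, whose linear part
is the Euler field. The specialization of $(\nu_\Phi(x),\nu_\Phi(y))$ is a formal
change of coordinates, tangent to the identity, which carries the Euler field to
$E$. There are no resonances, so such a change of coordinates is unique, and it
converges by Poincar\'e's linearization theorem (\cite{Ar}, Chapter 5).

Hence $P=\nu_\Phi(A_\Phi+\frac14x)$ converges near $0$. By (\ref{AB}),
$\ell(U_\Phi)=PU_\Phi$. Along the ray through $\xi\in\gl_N^2$, this is a linear
differential equation with coefficient $P(s\xi)/s$, which is holomorphic in
$(s,\xi)$ as $P(0)=0$. So $U_\Phi$ converges near $0$, and by (\ref{UV}) so does
$\Phi$.
\hfill\qed

\section{Convergence and optimality}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:conv}}

The pair $(A,B)$ solves the formal equations by Theorem \ref{thm:AET}, and is
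symmetric by (\ref{sym}).

1) The open set (\ref{ball}) lies in $\cD_N$ by Lemma \ref{lem:path}. It is stable
under multiplication by complex numbers of modulus $\leq1$. By Cauchy's estimates
on the discs $s\mapsto(sx,sy)$, the homogeneous expansion of a holomorphic map on
this set converges absolutely and locally uniformly. The homogeneous components
of $A,B$ are real Lie polynomials, so they map $\G^2$ to $\G$.

2) Near $0\in\G^2$, the analytic maps $A,B,z$ take values in $\G$. By the identity
theorem, they do so on the whole component. There, $x,y,z$ have spectrum in
$\Sigma$. So the eigenvalues of $\ad x,\ad y,\ad z$ on $\G$ lie in the strip
$|\on{Im}\lambda|<2\pi$, on which $\varphi$ is holomorphic. Also
$\log(e^ye^x)=e^{-x}ze^x$. Both sides of (KV1) and (KV3) are thus analytic on the
component, and they agree near $0$, hence everywhere on it. The pairs of Hermitian
elements of $\G$ form a real vector space, which is contained in $\cD_N$ by Lemma
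\ref{lem:dom}.

3) Complexifying, we may assume that $\G$ is complex. For $\epsilon>0$ and
$x\in\G$, set
$$
\hat x=\begin{pmatrix}\ad x&\epsilon x\\0&0\end{pmatrix}\in\on{End}(\G\oplus\CC).
$$
The upper right block of $\hat x_1\cdots\hat x_k$ is
$\epsilon(\ad x_1)\cdots(\ad x_{k-1})x_k$. Let $A^{(k)}$ be the component of $A$ of
degree $k$. By the Dynkin--Specht--Wever formula, the upper right block of
$A^{(k)}(\hat x,\hat y)$ is $\epsilon kA^{(k)}(x,y)$.

Given a compact subset of $\{\|\ad x\|+\|\ad y\|<\pi\}$, choose $\epsilon$ so
small that $\|\hat x\|+\|\hat y\|<\pi$ on it. Then 1) gives the convergence of $A$
on this subset, and similarly that of $B$. In particular (KV2) holds for every
$\G$.
\hfill\qed

\subsection{Proof of Proposition \ref{prop:opt}}

Choose $0<a\leq\alpha$ and $0<b<\beta$ with $c=a+b>\pi$. Set
$$
x=\begin{pmatrix}a&0\\0&-a\end{pmatrix},\qquad
y=\begin{pmatrix}b&\epsilon\\0&-b\end{pmatrix},\qquad 0<\epsilon\leq\beta-b .
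$$
For small $s\in\CC$, the upper right entry of $\log(e^{sy}e^{sx})$ is
$$
\epsilon\,e^{-sa}\,\frac{\sinh(sb)}{b}\,\frac{sc}{\sinh(sc)} .
$$
Since $0<b<c$, this function has a pole at $s=\pi\ii/c$, inside the unit disc. If
$A$ and $B$ converged at $(x,y)$, then $A(sx,sy)$ and $B(sx,sy)$ would be
holomorphic for $|s|<1$. By (KV1), $\log(e^{sy}e^{sx})$ would extend
holomorphically to the unit disc, a contradiction.
\hfill\qed

\subsection{Proof of Corollary \ref{cor:n}}

We use the telescoping construction of \cite{AET}, Section 8. Take a rational pair
$(A,B)$ as in Theorem \ref{thm:conv}. For $2\leq k\leq n$, define
$$
A_{k,i}=\begin{cases}A(z_{k-1},x_k)&\text{if }i<k,\\
B(z_{k-1},x_k)&\text{if }i=k,\\ 0&\text{if }i>k,\end{cases}
\qquad A_i=\sum_{k=2}^nA_{k,i}.
$$
If $\sum\|x_i\|<\pi$, then $(z_{k-1},x_k)\in\cD_N$ by Lemma \ref{lem:path}, and this
pair depends holomorphically on the $x_i$. So the $A_i$ are holomorphic on this
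set, and converge on it as in the proof of Theorem \ref{thm:conv}, 1).

Let $E_k$ be the derivation $x_i\mapsto x_i+\sum_{2\leq l\leq k}[A_{l,i},x_i]$. We
have $E_1(z_1)=z_1$. Suppose that $E_{k-1}(z_{k-1})=z_{k-1}$. Since also
$E_{k-1}(x_k)=x_k$, the derivation $E_k$ acts on $(z_{k-1},x_k)$ as
$\ell+\lbr A,B\rbr$ acts on $(x,y)$. By (KV1), $E_k(z_k)=z_k$. This proves the
first property.

The equivariance of $z_{k-1}$ gives
$\sum_{i<k}(\partial_{x_i}z_{k-1})(\ad x_i)=\ad z_{k-1}$. By the chain rule and the
cyclicity of the trace, $\sum_i\tr_\G((\ad x_i)\partial_{x_i}A_{k,i})$ is therefore
the left side of (KV3) evaluated at $(z_{k-1},x_k)$. So it equals
$$
\tfrac12\tr_\G\big(\varphi(\ad z_{k-1})+\varphi(\ad x_k)-\varphi(\ad z_k)-1\big).
$$
Summing over $k$ gives the trace identity.
\hfill\qed

\end{document}
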